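\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Chain}{\mathit{Chain}}
\newcommand{\Hoch}{\mathit{Hoch}}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\rems}{\noindent{\bf Remarks: }}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title{On derived equivalences of coalgebras and dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Farinati's criterion for a derived cotensor product
$X\bx_C^R-$ to be an equivalence between the derived categories of two
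positively graded differential coalgebras. One descending induction replaces
the theory of locally finite inverse systems. Boundedness is weakened to
finite injective dimension of $X$, which is a necessary condition. Applying
the criterion a second time yields an inverse bicomodule. The invariance of
$\Hoch^*$ and $H^*$ under cotilting and under quasi-isomorphisms follows.
\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this note is the derived Morita theory of coalgebras, which
Farinati \cite{F} developed in order to compare Doi's cohomology theories
$\Hoch^*$ and $H^*$ \cite{Doi} for different coalgebras. Its central result,
\cite[Theorem 2.1]{F}, decides when a differential graded bicomodule
${}_DX_C$ gives an equivalence $F=X\bx_C^R-:\D^+(C)\to\D^+(D)$. It is a
counterpart of a theorem of Keller on differential graded algebras \cite{Ke}.

The difficulty lies in the first variable of $\Hom$. Comodules are built from
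cofree ones by inverse limits, and $\Hom(-,C)$ does not behave well on inverse
limits. In \cite{F} this is overcome by introducing locally finite inverse
systems and studying how $\Hom$, $\ot$ and $\Box$ act on them
(Definition 2.2, Lemmas 2.3--2.6 and Corollary 2.7 there).

Our guiding idea is to fix the cohomological degree and treat all comodules
at once. If $M$ lives in degrees $\geq0$, then so does the cokernel $M'$ of
its coaction $M\to C\ot M$. Thus the comparison of $\Hom(M,C[n])$ with
$\Hom(FM,X[n])$ reduces to the same comparison for $M'$ in degree $n+1$.
For large $n$, independent of $M$, both groups vanish. This is
Lemma \ref{shift}. It takes no limit, and none of the six items just
mentioned is needed. It also gives the uniform bound required to show that
the image of $F$ is stable under products.

Dimension shifting is a classical device; our use of it is a variant of the
lemma on way-out functors \cite[I.7.1]{Ha}. From \cite{F} we keep the tower of
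quotients of the standard resolution, and the formal d\'evissage in the second
variable, which follows \cite{Ke}. Both are proved here. Besides these, the
proof of the criterion uses only generalities on triangulated categories.

We know of no proof of the criterion other than the original one. The closest
later work is Positselski's \cite{Po}, on complexes of bicomodules over
ordinary coalgebras with quasi-finiteness conditions on both sides. Cotilting
equivalences of abelian categories are treated in \cite{St,FMS}, and Morita
invariance of $\Hoch$ for connected or simply connected chain coalgebras
in \cite{HS,KP}.

\medskip

The note is arranged as follows.

Section 1 sets up the derived category and the standard resolution.
Section 2 proves the criterion (Theorem \ref{main}). The remaining sections
are applications.

In Section 3 we show that every equivalence $X\bx_C^R-$ belongs to a derived
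Morita context (Theorem \ref{context}), and we treat cotilting bicomodules.
The cohom functors and differential graded coendomorphism coalgebras of
\cite[Section 3]{F} are not needed. Section 4 treats quasi-isomorphisms, which
are a special case of the criterion now that $C$ may be unbounded. Section 5
deduces the invariance of $\Hoch^*$ and $H^*$.

\medskip

We work over a field $k$ and write $\ot=\ot_k$. Differentials have degree $+1$,
$M[n]^i=M^{i+n}$, and signs follow the Koszul rule. All coalgebras are
counital, differential graded and zero in negative degrees. Subcategories are
full and closed under isomorphism.

\section{The derived category of a positively graded coalgebra}

\subsection{Cofree comodules and closed objects}

Let $\Chain(C)$ be the category of differential graded left $C$-comodules,
and $\Chain^+(C)$ the subcategory of left bounded ones. We write $\HOM_C(M,N)$
for the complex of colinear maps, and $\Hom(M,N)$ for morphisms in the derived
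category $\D(C)$. Short exact sequences give triangles in $\D(C)$.
A comodule $I$ is {\bf closed} if $\HOM_C(A,I)$ is acyclic for every acyclic
$A$. As in any Verdier quotient \cite[II.2.3]{Ve}, this is equivalent to
$H^0\HOM_C(M,I)\to\Hom(M,I)$ being bijective for all $M$.

The {\bf cofree} comodules are the $C\ot V$ with $V\in\Chain^+(k)$. The map
$g\mapsto(\epsilon\ot1)g$ is an isomorphism
\begin{equation}\label{adj}
\HOM_C(M,C\ot V)\cong\HOM_k(M,V),
\end{equation}
with inverse $h\mapsto(1\ot h)\rho$, where $\rho$ is the coaction. Hence cofree
comodules are closed, and
\begin{equation}\label{dual}
\Hom(M,C[n])\cong H^{-n}(M)^*.
\end{equation}

Suppose that comodules $I_i$ have the form $C\ot V_i$ when differentials are
forgotten. Their differentials are $d_C\ot1+t_i$ with $t_i$ colinear. By
(\ref{adj}) their product as graded comodules is $C\ot\prod V_i$. With the
differential $d_C\ot1+\prod t_i$ it becomes an object $\prod I_i$ of
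$\Chain(C)$ satisfying $\HOM_C(M,\prod I_i)=\prod\HOM_C(M,I_i)$. If the $I_i$
are closed, then $\prod I_i$ is closed and is their product in $\D(C)$.

Let $\D^{\geq m}(C)$ consist of the objects with no cohomology in degrees $<m$.
Such an $M$ can be represented in degrees $\geq m$. Indeed, since $C$ is
positively graded, $M^{<m}+dM^{m-1}$ is a subcomodule; it is acyclic, and we
divide by it. The union of the $\D^{\geq m}(C)$ is $\D^+(C)$.

\subsection{The standard resolution}

For $M\in\Chain^+(C)$ and $r\geq0$ put $W_r=W_r(M)=(C^{\ot r}\ot M)[-r]$.
In each degree only finitely many $W_r$ are nonzero. The standard resolution
$R(M)=R_C(M)=\bigoplus_{r\geq0}C\ot W_r$ is the total complex of
\[C\ot M\to C\ot C\ot M\to C\ot C\ot C\ot M\to\cdots,\]
where each arrow is the alternating sum of $\Delta$ applied to the factors $C$
and $\rho$ applied to $M$. The map $\rho:M\to R(M)$ is a quasi-isomorphism,
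because $\epsilon$ applied to the first factor contracts its cone over $k$.

\begin{lem}\label{gen}
$R(M)$ is closed. A triangulated subcategory of $\D^+(C)$ that is stable under
products and contains the cofree comodules is all of $\D^+(C)$.
\end{lem}

\dem Put $W_{<s}=\bigoplus_{r<s}W_r$, and let $Q_s=C\ot W_{<s}$ be the
corresponding quotient of $R(M)$, with projections $p:Q_{s+1}\to Q_s$. Consider
\[0\to C\ot W_s\to Q_{s+1}\to Q_s\to0,\qquad
0\to R(M)\to\prod_sQ_s\xrightarrow{\,1-p\,}\prod_sQ_s\to0.\]
Forgetting differentials, both arise by applying $C\ot-$ to exact sequences of
graded vector spaces. For the second one, $1-p$ is onto on $\prod W_{<s}$
because each $p$ is onto, and its kernel is $\prod W_r=\bigoplus W_r$.
So both sequences are exact and remain so under every $\HOM_C(A,-)$.
By the first and induction from $Q_0=0$, each $Q_s$ is closed and lies in the
given subcategory. By the second, the same holds for $R(M)\cong M$.\fin

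A family in $\D^+(C)$ has a product there if and only if it lies in a single
$\D^{\geq m}(C)$. The condition is necessary because each factor is a retract
of the product. If it holds, choose representatives $M_i$ in degrees $\geq m$
and take $\prod R(M_i)$. All statements about products in $\D^+$ refer to these
families. For such a family $\bigoplus M_i$ is the coproduct in $\D^+(C)$, as
one sees by mapping into closed objects.

For a bicomodule $X\in\Chain^+(D\ot C^{op})$, the derived cotensor product is
\begin{equation}\label{cobar}
FM=X\bx_C^RM=X\bx_CR(M)=\bigoplus_{r\geq0}(X\ot C^{\ot r}\ot M)[-r].
\end{equation}
Since $X\bx_C-$ preserves homotopies and cones, this is a triangle functor
$\D^+(C)\to\D^+(D)$, and $FI\cong X\bx_CI$ for closed $I\in\Chain^+(C)$.
In particular $FC\cong X$. By (\ref{cobar}), $F$ commutes with the above direct
sums and with $-\ot V$. If $X$ lives in degrees $\geq a$, then $F$ sends
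$\D^{\geq0}(C)$ into $\D^{\geq a}(D)$.

\section{Equivalences given by a derived cotensor product}

We say that $X$ has {\bf finite injective dimension} if there is an integer $b$
with
\begin{equation}\label{fid}
\Hom(N,X)=0\quad\text{for all }N\in\D^{\geq b}(D).
\end{equation}
In \cite[Theorem 2.1]{F} it is assumed that $C$ and $X$ are bounded and that
$X$ is closed over $D$. Then (\ref{fid}) holds as soon as $X$ vanishes in
degrees $\geq b$, so that theorem is contained in the next one.

Write $\langle X\rangle$ for the triangulated subcategory of $\D^+(D)$
generated by $X$ under products and under the operations $-\ot V$,
$V\in\Chain^+(k)$.

\begin{teo}\label{main}
Let $X\in\Chain^+(D\ot C^{op})$ have finite injective dimension over $D$.
Then $F=X\bx_C^R-:\D^+(C)\to\D^+(D)$ is an equivalence if and only if
\begin{itemize}
\item[(a)] $F:\Hom(C,C[n])\to\Hom(X,X[n])$ is bijective for all $n\in\mathbb Z$,
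\item[(b)] $F$ preserves products, and
\item[(c)] $D\in\langle X\rangle$.
\end{itemize}
\end{teo}

The proof rests on one lemma.

\begin{lem}\label{shift}
If $X$ has finite injective dimension and (a) holds, then the map
\[\phi^n_M:\Hom(M,C[n])\to\Hom(FM,X[n])\]
induced by $F$ is bijective for all $M\in\D^+(C)$ and all $n\in\mathbb Z$.
\end{lem}

\dem A complex of vector spaces is homotopy equivalent to its cohomology.
So a cofree comodule is isomorphic in $\D^+(C)$ to a direct sum of shifts of
$C$, and for it the claim follows from (a).

After a shift we need only consider comodules in degrees $\geq0$. We treat them
all together, by descending induction on $n$. For $n>\max(0,b-a)$ the source of
$\phi_M^n$ vanishes by (\ref{dual}). The target vanishes by (\ref{fid}), since
$FM[-n]\in\D^{\geq a+n}(D)$.

Assume the claim for $n+1$. The three terms of the exact sequence
\[0\to M\xrightarrow{\,\rho\,}C\ot M\to M'\to0\]
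live in degrees $\geq0$. The functor $F$ gives a morphism of long exact
sequences, of which five consecutive components are
\[\phi^n_{M'},\qquad\phi^n_{C\ot M},\qquad\phi^n_M,\qquad
\phi^{n+1}_{M'},\qquad\phi^{n+1}_{C\ot M}.\]
The second, fourth and fifth are bijective, so $\phi_M^n$ is onto by the four
lemma. As $M$ was arbitrary, $\phi^n_{M'}$ is onto as well. The five lemma now
shows that $\phi^n_M$ is bijective.\fin

\noindent{\bf Proof of Theorem \ref{main}:} Assume (a), (b) and (c).

\smallskip
{\em $F$ is fully faithful.} Consider the objects $N$ for which
$\Hom(M,N)\to\Hom(FM,FN)$ is bijective for every $M\in\D^+(C)$. They form a
triangulated subcategory, stable under direct summands and, by (b), under
products. It contains $C$ by Lemma \ref{shift}. It therefore contains every
cofree comodule, because $C\ot\bigoplus k[n_i]$ is a direct summand of
$C\ot\prod k[n_i]=\prod C[n_i]$. By Lemma \ref{gen} it is $\D^+(C)$.

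\smallskip
{\em $F$ is essentially surjective.} The essential image of $F$ is now a
triangulated subcategory. It contains $X$ and is stable under $-\ot V$.
By (\ref{dual}) and Lemma \ref{shift},
\[H^n(M)^*\cong\Hom(FM[n],X).\]
So by (\ref{fid}), $FM\in\D^{\geq m}(D)$ implies $M\in\D^{\geq m-b}(C)$.
Hence if a family $FM_i$ has a product, so has the family $M_i$, and by (b) the
image is stable under products. By (c) it contains $D$, and so every $D\ot V$.
By Lemma \ref{gen} it is $\D^+(D)$.

\smallskip
Conversely, an equivalence satisfies (a) and (b). The objects $M$ with
$FM\in\langle X\rangle$ then form a subcategory to which Lemma \ref{gen}
applies, since $F(C\ot V)\cong X\ot V$. Thus $\langle X\rangle$ contains the
whole image of $F$, and (c) holds.\fin

The hypothesis on $X$ excludes no equivalence.

\begin{prop}\label{nec}
If $X\in\Chain^+(D\ot C^{op})$ and $X\bx_C^R-$ is an equivalence, then $X$ has
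finite injective dimension over $D$.
\end{prop}

\dem Let $G$ be a quasi-inverse. Every sequence in $\D^{\geq0}(D)$ has a
product. Its image under $G$ then has one too, and so is uniformly left
bounded. It follows that $G$ sends $\D^{\geq0}(D)$ into $\D^{\geq1-b}(C)$ for
some $b$. For $N\in\D^{\geq b}(D)$ we get
$\Hom(N,X)\cong\Hom(GN,C)\cong H^0(GN)^*=0$.\fin

\section{Morita contexts and cotilting bicomodules}

\subsection{The inverse bicomodule}

Formula (\ref{cobar}) makes sense for left bounded bicomodules, and it is
associative. It preserves quasi-isomorphisms in each variable, since the
filtration by $r$ is finite in each degree. The coactions give
quasi-isomorphisms $M\to C\bx_C^RM$ and $X\to X\bx_C^RC$.

\begin{teo}\label{context}
Let $X\in\Chain^+(D\ot C^{op})$ be such that $F=X\bx_C^R-$ is an equivalence.
Then there is $Y\in\Chain^+(C\ot D^{op})$ with
\[X\bx_C^RY\cong D\ \text{ in }\D(D^e),\qquad
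Y\bx_D^RX\cong C\ \text{ in }\D(C^e).\]
\end{teo}

Here $C^e=C\ot C^{op}$, and such a pair $(X,Y)$ is called a {\bf derived Morita
context}. We shall tensor the equivalence with a third coalgebra, as Rickard
does for algebras \cite{Ri}; compare \cite[Lemma 3.10]{F}. First we express (b)
in terms of the $D$-comodule $X$ alone.

\begin{lem}\label{bprime}
For any $X\in\Chain^+(D\ot C^{op})$, condition (b) is equivalent to
\begin{itemize}
\item[(b$'$)] $X\ot-:\D^+(k)\to\D^+(D)$ preserves products.
\end{itemize}
\end{lem}

\dem As $C\ot-$ preserves products, (b) implies (b$'$). Conversely, let $M_i$
be comodules in degrees $\geq m$. The comparison map in (b) is
\[X\bx_C\prod_iR_C(M_i)\to\prod_iR_D\bigl(X\bx_CR_C(M_i)\bigr).\]
Filter both sides by the index $r$ of the resolutions $R_C(M_i)$. These
filtrations are finite in each degree. On the $r$-th quotients we get
$X\ot\prod_iW_r(M_i)\to\prod_iR_D(X\ot W_r(M_i))$, which is a quasi-isomorphism
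by (b$'$).\fin

\noindent{\bf Proof of Theorem \ref{context}:} We claim that for every
coalgebra $E$ the functor
\[F_E=X\bx_C^R-:\D^+(C\ot E)\to\D^+(D\ot E)\]
is an equivalence.

First, $F_E\cong(X\ot E)\bx^R_{C\ot E}-$. Indeed, $I=R_{C\ot E}(M)$ is closed
over $C$, by the proof of Lemma \ref{gen} with $E\ot W_r$ in place of $W_r$.
So the natural maps
\[(X\ot E)\bx_{C\ot E}I=X\bx_CI\to X\bx_C^RI\leftarrow X\bx_C^RM\]
are quasi-isomorphisms.

Next we check the hypotheses of Theorem \ref{main} for $X\ot E$. Forgetting the
$E$-coaction has the right adjoint $-\ot E$. Both functors preserve
quasi-isomorphisms, so they remain adjoint on derived categories. Hence
$X\ot E$ inherits (\ref{fid}), which holds for $X$ by Proposition \ref{nec}.
It inherits (b$'$) and (c) because $-\ot E$ preserves products and triangles
and commutes with $-\ot V$. Finally, the adjunction identifies the map in (a)
for $X\ot E$ with the bijection $F:\Hom(C\ot E,C[n])\to\Hom(X\ot E,X[n])$.
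The claim follows.

For $E=D^{op}$, essential surjectivity gives $Y$ with $X\bx_C^RY\cong D$. Then
\[X\bx_C^R(Y\bx_D^RX)\cong X\cong X\bx_C^RC\quad\text{in }\D(D\ot C^{op}),\]
and full faithfulness for $E=C^{op}$ gives $Y\bx_D^RX\cong C$.\fin

\subsection{Cotilting bicomodules}

Let $C$ and $D$ be concentrated in degree zero. A $D$-comodule $I$ is
quasi-finite \cite{Ta} if the space $\Hom_D(A,I)$ of colinear maps is finite
dimensional for every finite dimensional comodule $A$. We use only the
following part of \cite[Definition 3.1]{F}. Condition 1 is the dual form of the
isomorphism $e_D(T)\cong C$ required there.

\begin{defi}
A bicomodule ${}_DT_C$ is {\bf cotilting} if
\begin{enumerate}
\item the map $C^*\to\Hom_D(T,T)$ given by the right coaction is bijective;
\item $\Ext^n_D(T,T)=0$ for $n>0$;
\item there is an exact sequence of $D$-comodules
$0\to T_s\to\dots\to T_0\to D\to0$ in which each $T_j$ is a summand of a direct
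sum of copies of $T$;
\item $T$ has a finite resolution by quasi-finite injective $D$-comodules.
\end{enumerate}
\end{defi}

\begin{teo}\label{cotilting}
If $T$ is cotilting, then $T\bx_C^R-$ is an equivalence and $T$ belongs to a
derived Morita context.
\end{teo}

\dem Conditions 1 and 2 give (a). An injective comodule $I$ is a summand of
$D\ot I$, so it satisfies (\ref{fid}) and each $I\ot V$ is closed.
Suppose that $I$ is also quasi-finite. For finite dimensional $A$, the functor
$\Hom_D(A,I\ot-)=\Hom_D(A,I)\ot-$ preserves products of vector spaces. Every
comodule is the union of its finite dimensional subcomodules, so $I\ot-$ sends
products of vector spaces to products of comodules, as in \cite{Ta}.
Applied in each degree, this gives (b$'$) for $I$. Both (\ref{fid}) and (b$'$)
pass to shifts and cones, so they hold for $T$ by condition 4.

The category $\langle T\rangle$ contains the direct sums $T\ot k^{(J)}$. It is
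stable under summands by Eilenberg's swindle: if $B$ is a summand of $N$, then
$N\ot k^{(\mathbb N)}\cong B\oplus(N\ot k^{(\mathbb N)})$. So condition 3 gives
(c), and Theorems \ref{main} and \ref{context} apply.\fin

\rems 1. The inverse $Y$ of $T$ satisfies $H^{-n}(Y)^*\cong\Ext^n_D(D,T)$, by
(\ref{dual}). So the cohom $h_D(T,D)$ named as the inverse in
\cite[Theorem 3.2]{F} should be understood in the derived sense.

\medskip

\noindent 2. Conditions (a), (b) and (c) alone do not suffice in
Theorem \ref{main}. The preprint \cite{OA} constructs a finite dimensional
symmetric algebra with a finite dimensional nonprojective module $M$ such that
$\Ext^{n}(M,M)=0$ for all $n>0$. View its modules as comodules over the dual
coalgebra $D$. Put $T=D\oplus M$, and let $C$ be the coalgebra dual to the
endomorphism algebra of $T$. Conditions 1--3 hold, since $D$ is projective and
injective. So does (b$'$), since $D$ and $T$ are finite dimensional. But $T$
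has infinite injective dimension, so $T\bx_C^R-$ is not an equivalence, by
Proposition \ref{nec}. Thus \cite[Theorem 3.5]{F}, which omits condition 4,
needs a finiteness hypothesis. Nothing else in this note depends on \cite{OA}.

\section{The case of a quasi-isomorphism}

Given a morphism of coalgebras $f:C\to D$, write ${}_fC$ and $C_f$ for the
bicomodule $C$ with its left, respectively right, coaction composed with $f$.
We recover \cite[Proposition 4.1]{F}.

\begin{prop}\label{quis}
If $f$ is a quasi-isomorphism, then $({}_fC,C_f)$ is a derived Morita context.
\end{prop}

\dem Put $X={}_fC$. Then $f:X\to D$ is an isomorphism in $\D(D)$, so
(\ref{fid}), (b$'$) and (c) hold. By (\ref{dual}), both $\Hom(C,C[n])$ and
$\Hom(X,X[n])\cong\Hom(X,D[n])$ are $H^{-n}(C)^*$. The map in (a) becomes the
identity because $\epsilon_Df=\epsilon_C$. Theorems \ref{main} and
\ref{context} give a context $(X,Y)$. As $X\bx_C^RC_f\cong{}_fC_f\cong D$, we
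have $Y\cong Y\bx_D^RX\bx_C^RC_f\cong C_f$.\fin

\section{Invariance of $\Hoch^*$ and $H^*$}

For $M\in\Chain^+(C^e)$ one has $H^n(M,C)=\Hom_{\D(C^e)}(M,C[n])$, while
$\Hoch^*(M,C)$ is the cohomology of Doi's complex
$\bigoplus_{r\geq0}(M\ot C^{\ot r})[-r]$. Its cofaces are the right coaction,
the comultiplications, and the left coaction with the new factor moved to the
end. Filtering by $r$ shows that $\Hoch^*(-,C)$ inverts quasi-isomorphisms.

The last step is the argument of \cite[Theorem 5.6]{F} (see also \cite{KP}),
included for completeness. By Theorem \ref{context} it applies to every
equivalence $X\bx_C^R-$, in particular to those of Theorem \ref{cotilting} and
Proposition \ref{quis}.

\begin{teo}
Let $(X,Y)$ be a derived Morita context and put $\Phi M=X\bx_C^RM\bx_C^RY$.
For every $M\in\Chain^+(C^e)$,
\[H^*(M,C)\cong H^*(\Phi M,D),\qquad\Hoch^*(M,C)\cong\Hoch^*(\Phi M,D).\]
Taking $M=C$ gives $H^*(C)\cong H^*(D)$ and $\Hoch^*(C)\cong\Hoch^*(D)$.
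\end{teo}

\dem The functor $\Phi:\D^+(C^e)\to\D^+(D^e)$ has the quasi-inverse
$Y\bx_D^R-\bx_D^RX$, and $\Phi C\cong D$. This gives the first isomorphism.
For a left bounded bicomodule ${}_CN_D$, the complex computing
$\Hoch^*(X\bx_C^RN,D)$ is
\[\bigoplus_{r,s\geq0}(X\ot C^{\ot r}\ot N\ot D^{\ot s})[-r-s].\]
Moving the block $X\ot C^{\ot r}$ to the end respects both families of cofaces,
and so identifies this complex with the one computing $\Hoch^*(N\bx_D^RX,C)$.
Take $N=M\bx_C^RY$, for which $N\bx_D^RX\cong M$.\fin

\begin{thebibliography}{99}

\bibitem{Doi} Y. Doi, Homological coalgebra,
J. Math. Soc. Japan 33 (1981), 31--50.

\bibitem{F} M. A. Farinati, On the derived invariance of cohomology theories
for coalgebras, arXiv:math/0006060. Statement numbers refer to this version.

\bibitem{FMS} L. Fiorot, F. Mattiello and M. Saor\'{\i}n, Derived equivalences
induced by nonclassical tilting objects, arXiv:1511.06148.

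\bibitem{Ha} R. Hartshorne, Residues and Duality,
Lecture Notes in Math. 20, Springer, 1966.

\bibitem{HS} K. Hess and B. Shipley, Invariance properties of coHochschild
homology, arXiv:1811.06508.

\bibitem{Ke} B. Keller, Deriving DG categories,
Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem{KP} S. Klanderman and M. P\'eroux, Trace methods for coHochschild
homology, arXiv:2301.11346.

\bibitem{OA} OpenAI, A counterexample to Tachikawa's second conjecture,
preprint, September 2026, github.com/openai/math.

\bibitem{Po} L. Positselski, Pseudo-dualizing complexes of bicomodules and
pairs of t-structures, arXiv:1907.03364.

\bibitem{Ri} J. Rickard, Derived equivalences as derived functors,
J. London Math. Soc. 43 (1991), 37--48.

\bibitem{St} J. \v{S}\v{t}ov\'{\i}\v{c}ek, Derived equivalences induced by big
cotilting modules, arXiv:1308.1804.

\bibitem{Ta} M. Takeuchi, Morita theorems for categories of comodules,
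J. Fac. Sci. Univ. Tokyo 24 (1977), 629--644.

\bibitem{Ve} J.-L. Verdier, Des cat\'egories d\'eriv\'ees des cat\'egories
ab\'eliennes, Ast\'erisque 239 (1996).

\end{thebibliography}

\end{document}
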